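\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{The Exact Order of the Differential Equation\\
for Hankel Determinants of Binomial Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(x)$ be the $(n+1)\times(n+1)$ Hankel determinant of the polynomials
$\sum_m\binom{\beta k+\alpha-m}{k-m}x^m$. E\u{g}ecio\u{g}lu, Redmond and
Ryavec evaluated it for $(\beta,\alpha)=(2,2)$ and three other pairs, each
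time by solving a second order differential equation.

We determine, for all integers $\beta\ge2$ and $\alpha\ge0$, the least order
of a linear differential equation for $H_n(x)$ whose coefficients have bounded
degree. It is an explicit power of $2$ for $\beta=2,3$, and no such equation
exists for $\beta\ge4$. It follows that $H_n(x)$ is a single hypergeometric
sum for exactly five pairs. For $\beta=2$ we give an evaluation in which
$\alpha$ is a parameter, and we find the exact denominator of the generating
function. We also prove that a companion family always satisfies a second
order equation, as those authors predicted.
\end{abstract}

\section{Introduction}

Many Hankel determinants $\det[a_{i+j}]$ with combinatorial entries are
products of simple factors; Krattenthaler \cite{K99} surveys the methods for
proving such formulas. With binomial entries a product formula is rare.
E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{ERR1} proposed to look instead
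for an \emph{almost product}, meaning a sum of polynomially many products.
The \emph{$(\beta,\alpha)$-case} of their problem concerns
\begin{equation}\label{def}
a_k(x)=\sum_{m=0}^k\binom{\beta k+\alpha-m}{k-m}x^m,\qquad
H_n(x)=H_n^{(\beta,\alpha)}(x)=\det[a_{i+j}(x)]_{0\le i,j\le n}.
\end{equation}
Throughout, $\beta\ge2$ and $\alpha\ge0$ are integers.

Their method is to find a differential equation for $H_n(x)$ and to solve it.
They carried this out for $(2,1)$ and $(3,1)$ in \cite{ERR1}, for $(3,0)$ in
\cite{ERR3}, and for $(2,2)$ in \cite{ERR2}. The main theorem of \cite{ERR2}
consists of the expansion
\begin{equation}\label{err}
H_n^{(2,2)}(x)=(-1)^n\sum_{k=0}^n\frac{2n^2+4n+2k^2+1}{2k+1}
\binom{n+k}{2k}(x-2)^k
\end{equation}
and a similar one at $x=-2$. The general $(2,r)$-case is left open there.
Experiments reported in \cite{ERR2} indicate that the order of the equation
grows with $r$ and is four when $r=4$.

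Our first result evaluates the $(2,r)$-case with $r$ as a parameter.

\begin{theorem}\label{eval}
Let $r\ge1$ and put
\[
h_k=\sum(-1)^{rm}\binom mi\binom{-m}{j}
\left[\binom{l+r-2}{l}+\binom{l+r-3}{l-1}\right](x-1)^{m-i+j},
\]
where the sum is over $m,i,j,l\ge0$ with $i\le m$ and $rm+i+j+l=k$.
Then for all $n\ge0$,
\begin{equation}\label{evalf}
H_n^{(2,r)}(x)=\frac1{2(2-x)}
\det\big[h_{n+1-j+i}+h_{n+1-j-i}\big]_{0\le i,j\le r-1}.
\end{equation}
\end{theorem}

Here a binomial coefficient with lower index $-1$ is zero. The size of the
determinant does not depend on $n$, so (\ref{evalf}) is an almost product.

Our main result determines how far the differential equation method extends.
Any one polynomial satisfies a first order equation, so the degrees of the
coefficients have to be restricted.

\begin{definition}
We write $\ord(\beta,\alpha)$ for the least $M$ such that every $H_n$
satisfies an equation
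\begin{equation}\label{de}
\sum_{j=0}^M p_{n,j}(x)\frac{d^j}{dx^j}H_n(x)=0,
\end{equation}
where $p_{n,0},\dots,p_{n,M}\in\C[x]$ are not all zero and have degrees
bounded independently of $n$. If there is no such $M$, then
$\ord(\beta,\alpha)=\infty$.
\end{definition}

\begin{theorem}\label{main}
For all $\alpha\ge0$,
\[
\ord(2,\alpha)=2^{\lceil\alpha/2\rceil},\qquad
\ord(3,\alpha)=\begin{cases}
2^{\lceil\alpha/2\rceil}&\text{if }\alpha\equiv1\pmod3,\\
2^{\lceil\alpha/2\rceil+1}&\text{otherwise,}\end{cases}
\]
and $\ord(\beta,\alpha)=\infty$ for $\beta\ge4$. The lower bounds hold even
if (\ref{de}) is required only for infinitely many $n$. For $\beta=2$ there is
an equation of the least order whose coefficients are polynomials in both $n$
and $x$.
\end{theorem}

In particular $\ord(2,4)=4$. Moreover, the four cases solved in
\cite{ERR1,ERR2,ERR3} are the only ones of order two.

We can also say when a formula as short as (\ref{err}) exists. Call $H_n$ a
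\emph{single sum} if
\[
H_n=\sum_{k=0}^nc_{n,k}L_1^kL_2^{n-k},\qquad
p_n(k+1)c_{n,k+1}=q_n(k)c_{n,k}\quad(0\le k<n).
\]
Here $L_1,L_2$ are fixed linearly independent polynomials in $x$ of degree at
most one, and $p_n,q_n$ are polynomials of bounded degree, not both zero.

\begin{corollary}\label{single}
$H_n^{(\beta,\alpha)}$ is a single sum if and only if $(\beta,\alpha)$ is one
of $(2,0)$, $(2,1)$, $(2,2)$, $(3,0)$, $(3,1)$.
\end{corollary}

The closest later work concerns the value at $x=0$. Cigler and Tyson
\cite{CT} evaluated $H_n^{(2,r)}(0)$ for $n$ in several residue classes modulo
$r$, following conjectures in \cite{ERR2}. Related binomial determinants are
treated by Cigler and Krattenthaler \cite{CK} and by Chern and Shi \cite{CS}.
Krattenthaler \cite{K21} derives recurrences in $n$ for Hankel determinants of
linear combinations of moments, using the Christoffel type formula that we
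apply in Section \ref{two}. We know of no earlier determination of the order
for general $\alpha$, and of no earlier proof that a differential equation
fails to exist. Other ideas that we borrow are credited where they are used.

The paper is organized as follows. Section \ref{prelim} attaches $g$ algebraic
functions to the pair $(\beta,\alpha)$ and states a lemma on their
independence. Section \ref{two} proves Theorem \ref{eval} and describes the
generating function. Sections \ref{two} and \ref{three} construct equations of
order $2^g$ for $\beta=2$ and $\beta=3$. In Section \ref{limit} we compute the
limit of $H_n'/(nH_n)$, and in Section \ref{order} we count its branches to
prove Theorem \ref{main} and Corollary \ref{single}. Section \ref{disc} treats
the companion family and lists some questions. The independence lemma is
proved in the Appendix.

\section{Preliminaries}\label{prelim}

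\subsection{The generating function of the entries}

Put $b=\beta-1$. Let $t=1+y+\cdots$ solve $t=1+yt^\beta$, and let $s=1/t$ and
$z=1/y$. Thus
\[
y=Y(s):=s^b(1-s),\qquad z=\frac{t^\beta}{t-1}.
\]
The classical identity $\sum_k\binom{\beta k+c}{k}y^k=t^{c+1}/(\beta-bt)$,
used with $c=\alpha+bm$, gives
\begin{equation}\label{G}
\sum_{k\ge0}a_k(x)y^k=\frac1G,\qquad G=G_0-xG_1,\quad
G_0=s^\alpha(\beta s-b),\quad G_1=(1-s)G_0 .
\end{equation}

For $2n+1$ power series in $y$, let $\langle\cdots\rangle$ be the determinant
of their first $2n+1$ coefficients. Then
$H_n=\pm\langle1,\dots,y^{n-1},1/G,\dots,y^n/G\rangle$. Multiplication by
$G=1+O(y)$ is unitriangular, so
\begin{equation}\label{recip}
H_n=\pm\langle 1,y,\dots,y^n,\;G,yG,\dots,y^{n-1}G\rangle
=\pm\det\big[[y^{i+j+2}]G\big]_{0\le i,j<n},
\end{equation}
with signs depending only on $n$.

\medskip\noindent\textbf{Example.} For $(2,0)$ we have $G=(2-x)s+x-1-2xy$.
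The coefficients of $1-s$ are the Catalan numbers, whose Hankel determinants
are $1$. Hence $H_n=\pm(2-x)^n$. This proves Theorem \ref{main} and Corollary
\ref{single} for $(2,0)$, and we exclude that pair until Section \ref{disc}.
\medskip

Let $z_*=\beta^\beta/b^b$. We use a curve familiar from the Fuss--Catalan
densities \cite{HM}:
\[
\Gamma:\quad t=e^{i\psi}\frac{\sin\beta\psi}{\sin b\psi}\quad
(|\psi|\le\pi/\beta),\qquad\text{on which}\quad
z=\frac{\sin^\beta\beta\psi}{\sin\psi\,\sin^bb\psi}.
\]
It is a Jordan curve in the closed right half-plane and surrounds $t=1$. Its
upper and lower halves meet at $0$ and $\beta/b$, the only finite critical
points of $z(t)$. So $z$ maps each half bijectively onto $[0,z_*]$. By the
argument principle, it maps the interior conformally onto the complement of
$[0,z_*]$ in the sphere. If $|x-\frac12|<\frac12$, then $x/(x-1)$ lies in the
open left half-plane, and Cauchy's formula applied to (\ref{G}) gives
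\begin{equation}\label{int}
a_k(x)=\frac1{2\pi i}\oint_\Gamma
\frac{z^k\,t^{\alpha+1}\,dt}{(t-1)(x+(1-x)t)}
=-\frac1{2\pi i}\oint_\Gamma\frac{z^{k-1}\,dz}{G}.
\end{equation}

\subsection{The functions $\rho_j$}

The pairs $s_1\ne s_2$ with $Y(s_1)=Y(s_2)=1/z$ are parametrized by
$\lambda=s_2/s_1$:
\begin{equation}\label{param}
s_1=\frac{1-\lambda^b}{1-\lambda^\beta},\qquad s_2=\lambda s_1,\qquad
z=\frac{(1-\lambda^\beta)^\beta}{\lambda^b(1-\lambda)(1-\lambda^b)^b}.
\end{equation}
The map $\lambda\mapsto1/\lambda$ exchanges $s_1$ and $s_2$. Symmetric
rational functions of the pair, such as $z$, are therefore rational functions
of $w=\lambda+1/\lambda$. For $\lambda=e^{2i\psi}$ we get $s_1=1/t$ and
$s_2=1/\bar t$ with $t\in\Gamma$. Hence $z(w)$ maps
\[
I=[w_0,2],\qquad w_0=2\cos(2\pi/\beta),
\]
bijectively onto $[0,z_*]$.

Put
\[
[\beta]=1+\lambda+\dots+\lambda^b,\qquad
E=1+2\lambda+\dots+b\lambda^{b-1},\qquad E^*=\lambda^{b-1}E(1/\lambda).
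\]
The zeros of $E$ lie in $|\lambda|<1$ by the Enestr\"om--Kakeya theorem, so
$E$ and $E^*$ are coprime. The zeros are simple, since
$(1-\lambda)^2E=1-\beta\lambda^b+b\lambda^\beta$. Direct calculation gives
\begin{equation}\label{ids}
1-s_1=\frac{\lambda^b}{[\beta]},\quad 1-s_2=\frac1{[\beta]},\quad
\beta s_1-b=\frac{(1-\lambda)E}{[\beta]},\quad
\beta s_2-b=-\frac{(1-\lambda)E^*}{[\beta]}.
\end{equation}
Consequently the equation $G(s_1)=G(s_2)$ reads $x=\phi(w)$, where
\begin{equation}\label{phi}
\phi(w)=\frac{G_0(s_1)-G_0(s_2)}{G_1(s_1)-G_1(s_2)}
=\frac{[\beta]\,(E+\lambda^\alpha E^*)}{\lambda^bE+\lambda^\alpha E^*}.
\end{equation}
Write $\phi=P_0/P_1$ with coprime real polynomials in $w$, and let $g$ be the
degree of $\phi$ in $w$.

The last numerator in (\ref{phi}) has degree $\alpha+2b-1$ in $\lambda$. One
linear factor cancels at each $\lambda\ne1$ with
$\lambda^b=\lambda^\alpha=1$, one cancels at each $\lambda\ne1$ with
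$\lambda^\beta=\lambda^{\alpha+2}=1$, and there are no other common zeros.
Thus
\begin{equation}\label{g}
2g=\alpha+2b+1-\gcd(\alpha,b)-\gcd(\alpha+2,\beta).
\end{equation}
For $\beta\le3$, Theorem \ref{main} therefore says that
$\ord(\beta,\alpha)=2^g$.

Let $w_1(x),\dots,w_g(x)$ be the solutions of $\phi(w)=x$, and define
\[
\rho(w)=\frac{z'(w)}{\sqrt{z(w)(z(w)-z_*)}},\qquad
\rho_j(x)=w_j'(x)\,\rho(w_j(x)).
\]
Since $P_0-xP_1$ is irreducible, analytic continuation permutes the $w_j$
transitively. It permutes the $\rho_j$ in the same way, up to signs.

Call $(\beta,\alpha)$ \emph{exceptional} if $\beta\ge4$ is even and
$\alpha=2\beta-4$. These pairs are handled separately in Section \ref{order}.

\begin{lemma}\label{indep}
Suppose that $(\beta,\alpha)$ is not exceptional.
\begin{enumerate}
\item[(a)] The functions $\rho_1,\dots,\rho_g$ are linearly independent over
$\Q$.
\item[(b)] Let $\beta\le3$. Then all $w_j$ are holomorphic at $x=\beta$. With
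a suitable numbering, $\rho_1\sim c(x-\beta)^{-1/2}$ with $c\ne0$, and
$\rho_2,\dots,\rho_g$ are meromorphic at $\beta$. If $g\ge2$, one of them is
holomorphic there.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. For $\beta\le3$, a circuit around $x=\beta$
changes exactly one sign. By transitivity, \emph{every change of signs of
$\rho_1,\dots,\rho_g$ is then produced by a closed path that fixes all $w_j$}.

\subsection{Constructing differential equations}

Let $K$ be a finite extension of $\C(x)$. Call a sequence in $K$, indexed by
$n$, \emph{tame} if it spans a finite-dimensional space over $\C$. Sums,
products, derivatives and traces of tame sequences are tame.

\begin{lemma}\label{tame}
Suppose that $F_n\in\C[x]$ and $f_{n,1},\dots,f_{n,M}\in K$. If $F_n$ and all
$f_{n,i}'$ are linear combinations of $f_{n,1},\dots,f_{n,M}$ with tame
coefficients, then $F_n$ satisfies an equation of the form (\ref{de}).
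\end{lemma}

\begin{proof}
Each of $F_n,F_n',\dots,F_n^{(M)}$ is such a combination. The $M+1$
coefficient vectors lie in $K^M$. By Cramer's rule they satisfy a nontrivial
relation whose coefficients are zero or signed minors, and hence tame.
Multiply this relation by the elements of a basis of $K$ over $\C(x)$ and take
traces. At least one of the resulting equations for $F_n$ is nontrivial.
Finally, a tame sequence in $\C(x)$ has a common denominator and numerators of
bounded degree.
\end{proof}

\section{The $(2,r)$-case}\label{two}

In this section $\beta=2$, $\alpha=r\ge1$, $q=x-1$ and $N=n+1$. We have
$t=1+\lambda$ and $z=w+2$, and $\Gamma$ is the circle $|\lambda|=1$. Put
\[
T(\lambda)=\lambda^{r+1}-q\lambda^r-q\lambda+1,\qquad
W=(1+\lambda)^{r-1}\lambda^{-r}T(\lambda).
\]
Then $W$ is a monic polynomial of degree $r$ in $z$. We write $\CT$ for the
constant term of the Laurent expansion at $\lambda=0$.

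We need the following form of Christoffel's formula; see \cite{K21} for proofs
and history. If a positive measure $\nu$ has monic orthogonal polynomials
$p_k$, and $W=\prod_{i=1}^r(z-z_i)$, then
\begin{equation}\label{chr}
\frac{\det[\int z^{i+j}W\,d\nu]_{0\le i,j<N}}
{\det[\int z^{i+j}\,d\nu]_{0\le i,j<N}}
=(-1)^{Nr}\frac{\det[p_{N+j-1}(z_i)]_{1\le i,j\le r}}{\prod_{i<j}(z_j-z_i)}
=(-1)^{Nr}\det R .
\end{equation}
Here the columns of $R$ are the remainders of $p_N,\dots,p_{N+r-1}$ modulo
$W$, in the basis $1,z,\dots,z^{r-1}$. By continuity the last expression is
also valid when $W$ has multiple zeros.

\subsection{The evaluation}

\begin{proof}[Proof of Theorem \ref{eval}]
We may assume $0<x<1$. Averaging (\ref{int}) over $\lambda\mapsto1/\lambda$
gives
\[
a_k=\int z^kW\,d\nu,\qquad
d\nu=\frac{z}{2|1-q\lambda|^2}\,\frac{d\theta}{2\pi}\quad(\lambda=e^{i\theta}).
\]
The mass of $\nu$ is $1/(1-q)$. For $k\ge1$ consider the Bernstein--Szeg\H{o}
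polynomial
\begin{equation}\label{pk}
p_k=\frac{\lambda^k(\lambda-q)+\lambda^{-k}(1-q\lambda)}{1+\lambda},
\end{equation}
which is monic of degree $k$ in $z$. For $j\le k$,
\[
\int z^jp_k\,d\nu=\CT\frac{z^j\lambda^k(1+\lambda)}{1-q\lambda}=\delta_{jk}.
\]
So the $p_k$ are orthogonal, with norm $1$ for $k\ge1$. The Hankel
determinants of $\nu$ thus equal $1/(1-q)$, and (\ref{chr}) becomes
\begin{equation}\label{HR}
(2-x)H_n=(-1)^{Nr}\det R .
\end{equation}

For a polynomial $p(z)$ and $0\le i<r$, let $\mathcal L_i(p)$ be the
coefficient of $z^{-1}$ in the expansion of $(\lambda^i+\lambda^{-i})p/W$ at
$z=\infty$. It depends only on $p$ modulo $W$. The matrix
$[\mathcal L_i(z^{r-1-j})]$ is triangular with diagonal $2,1,\dots,1$.
Therefore
\[
2\det R=\det[\mathcal L_i(p_{N+r-1-j})]_{0\le i,j<r}.
\]
Changing variables in the residue, we get
\[
\mathcal L_i(p_k)=\CT\;(\lambda^i+\lambda^{-i})\,
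\frac{(1-\lambda)\lambda^{r-1}
\big(\lambda^k(\lambda-q)+\lambda^{-k}(1-q\lambda)\big)}
{(1+\lambda)^{r-1}T(\lambda)} .
\]
The term $\lambda^k(\lambda-q)$ contributes nothing, since $k\ge1$. With
$\lambda=-u$, the binomial theorem gives
\[
\frac{(1-\lambda)(1-q\lambda)}{(1+\lambda)^{r-1}T(\lambda)}
=\frac{1+u}{(1-u)^{r-1}}\sum_{m\ge0}(-u)^{rm}\Big(\frac{q+u}{1+qu}\Big)^m
=\sum_k h_ku^k .
\]
Hence $\mathcal L_i(p_{N+r-1-j})=(-1)^{N+i-j}(h_{N-j+i}+h_{N-j-i})$. These
signs cancel the sign in (\ref{HR}), and (\ref{evalf}) follows.
\end{proof}

\noindent\textbf{Example.} For $r=3$ and $x=0$ the sequence $h_k$ begins
$1,3,5,8,12,16$. Thus
\[
H_2^{(2,3)}(0)=\frac14\det\begin{bmatrix}16&10&6\\17&11&6\\19&13&8\end{bmatrix}=3,
\]
in agreement with \cite{ERR2,CT}.

\subsection{The generating function of the determinants}

Here $g=\lceil r/2\rceil$. Put $\ell=\lfloor r/2\rfloor$. By (\ref{phi}), the
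zeros of $T$ other than $-1$ are $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$,
where $\lambda_j+1/\lambda_j=w_j$. For $\epsilon\in\{\pm1\}^g$ put
\[
\Lambda_\epsilon=\prod_{j=1}^g(-\lambda_j)^{\epsilon_j},\qquad
D_r(x,v)=\prod_\epsilon(1-\Lambda_\epsilon v).
\]

\begin{theorem}\label{gf}
For $n\ge0$ we have
$H_n^{(2,r)}=\sum_\epsilon c_\epsilon(n)\Lambda_\epsilon^n$, where each
$c_\epsilon$ is a polynomial in $n$ of degree exactly $\binom{\ell+1}2$ with
coefficients algebraic in $x$. The polynomial $D_r$ is irreducible over
$\C(x)$, and $\sum_nH_n^{(2,r)}(x)v^n$ is a rational function whose
denominator in lowest terms is
\[
D_r(x,v)^{\binom{\ell+1}2+1}.
\]
\end{theorem}

\begin{proof}
We have $W=z^\ell\prod_j(w-w_j)$. By (\ref{HR}), up to a nonzero factor
independent of $n$, $H_n$ is the determinant with columns $k=N,\dots,N+r-1$
and rows
\[
(-1)^kp_k\big|_{w=w_j}\quad(1\le j\le g),\qquad
Q_m(k)=(-1)^k[z^m]p_k\quad(0\le m<\ell).
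\]
By (\ref{pk}), the $j$-th row is a combination of $(-\lambda_j)^k$ and
$(-\lambda_j)^{-k}$. Both coefficients are nonzero, because $T(q)=1-q^2\ne0$.
Also $p_k=V_k-qV_{k-1}$, where
\[
V_k=\frac{\lambda^{k+1}+\lambda^{-k}}{1+\lambda}
=\sum_m(-1)^{k-m}\frac{2k+1}{2m+1}\binom{k+m}{2m}z^m
\]
is a Chebyshev polynomial. As $1+q\ne0$, the polynomial $Q_m$ has degree
$2m+1$.

Expand the first $g$ rows by linearity. In the term indexed by $\epsilon$
these rows are $\eta_j^k$, where the $\eta_j=(-\lambda_j)^{\epsilon_j}$ are
distinct and different from $1$. Let $\sigma$ be the shift $k\mapsto k+1$, and
put $\mathcal P=\prod_j(\sigma-\eta_j)$. The columns arise by applying
$1,\sigma,\dots,\sigma^{r-1}$ at $k=N$. Column operations replace
$\sigma^{g+i}$ by $(\sigma-1)^i\mathcal P$. The matrix becomes block
triangular, with determinant
\[
\Lambda_\epsilon^N\prod_{i<j}(\eta_j-\eta_i)\cdot
\det\big[(\sigma-1)^i\mathcal PQ_m(N)\big]_{0\le m,i<\ell}.
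\]
The operator $\mathcal P$ preserves degrees. So the last determinant has
degree $\sum_m(2m+1)-\sum_ii=\binom{\ell+1}2$, its leading coefficient being a
nonzero multiple of the Vandermonde determinant of $1,3,\dots,2\ell-1$.

Finally, $\rho_j=\pm\lambda_j'/\lambda_j$. By Lemma \ref{indep}, the
$\Lambda_\epsilon$ are distinct and are conjugate over $\C(x)$. The remaining
assertions follow.
\end{proof}

For $r=2$ the denominator is $(1+xv+v^2)^2$, as found in \cite{ERR2}. For
$r=3$ it is $\big((1+v)^2(1+v^2)+(x-1)^2v^2\big)^2$.

Now apply the proof of Lemma \ref{tame} to the $2^g$ functions
$\Lambda_\epsilon^n$. All coefficients lie in $K[n]$, so we can do the linear
algebra with $n$ as an indeterminate. This gives a nonzero equation of order
at most $2^g$ with coefficients in $\C[n,x]$. In particular
$\ord(2,r)\le2^g$.

\section{The $(3,\alpha)$-case}\label{three}

Now $y=s^2(1-s)$. We shall write $G$ as a fractional linear function of $s$
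with coefficients polynomial in $y$. This is a rational spectral
transformation in the sense of Zhedanov \cite{Z}. It reduces the problem to
the Pad\'e remainders of $s$. The continued fraction behind them was used for
Hankel determinants by Gessel and Xin \cite{GX}.

\subsection{Two identities for the remainders}

Let $\M=\C[y]+\C[y]s$, and let $\M_m$ be the span of the first $m$ terms of
$1,s,y,ys,y^2,\dots$. As a function of $z$, the series $1-s$ is holomorphic
off $[0,z_*]$ and is $O(z^{-1/3})$ at $0$. Its imaginary part has constant
sign on the upper side of the cut. Hence its coefficients $[y^{k+1}](1-s)$ are
the moments of a positive weight on $[0,z_*]$, and their Hankel determinants
with shifts $0$ and $1$ are nonzero. Equivalently, no nonzero element of
$\M_m$ is $O(y^m)$. So $\M$ has a basis
\[
\pi_m\in\M_{m+1},\qquad \pi_m=y^m(1+O(y))\qquad(m\ge0).
\]
We regard the $\pi_m$ as polynomials in $s$. Comparing orders and degrees
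gives the first identity,
\begin{equation}\label{rec}
y\pi_m=\pi_{m+1}+c_m\pi_{m+2},\qquad c_m\in\C\setminus\{0\}.
\end{equation}

Put $\mathcal D\pi=(1-s)(1+3s)(Y'\pi'-Y''\pi)$, where primes denote $d/ds$.
One checks that
\[
\mathcal D1=18y+2s-2,\qquad \mathcal Ds=3y+9ys,\qquad
\mathcal D(y\pi)=y\mathcal D\pi+y(4-27y)\pi .
\]
Thus $\mathcal D\M_m\subset\M_{m+2}$. Also, $\mathcal D$ does not lower the
order of vanishing at $s=1$. This gives the second identity,
\begin{equation}\label{der}
\mathcal D\pi_m\in\C\pi_m+\C\pi_{m+1}+\C\pi_{m+2}.
\end{equation}

\subsection{Reduction to a determinant of fixed size}

\begin{proposition}
$\ord(3,\alpha)\le2^g$.
\end{proposition}

\begin{proof}
We extend scalars to $K=\C(x,w_1,\dots,w_g)$. Write $G=A+Bs+Cs^2$ with
$A,B,C\in\C[x,y]$, and put $N=B+C-Cs$. Then
\[
NG=AN+C^2y+B(B+C)s .
\]
So $N$ and $NG$ lie in $\M$. Let $Z$ be the $2\times2$ matrix over $K[y]$
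whose rows are their coordinates in the basis $1,s$. Its determinant
$B(B+C)^2+C^3y$ is the norm of $N$ from $K[s]$ to $K[y]$.

We first factor $N$ as a polynomial in $s$. If $s,s_1,s_2$ are the three roots
of $Y=y$, then $s=1-s_1-s_2=-1/(w+1)$ and
\[
N(s)=\frac{G(s_1)-G(s_2)}{s_1-s_2}.
\]
At a zero of $N$ that does not depend on $x$, either $s_1,s_2$ are distinct
zeros of $G_0$, or $s_1=s_2$ is a multiple zero of $G_0$. Since
$Y(0)\ne Y(2/3)$, this forces $s_1=s_2=0$ and $s=1$. By (\ref{phi}) there is
therefore an $\ell\ge0$ such that, up to factors in $K^*$,
\[
N=(1-s)^\ell\prod_{j=1}^g(s-\xi_j),\qquad
\det Z=y^\ell\prod_{j=1}^g\big(y-Y(\xi_j)\big),\qquad \xi_j=-\frac1{w_j+1}.
\]
The values $Y(\xi_j)=1/z(w_j)$ are nonzero, and they are distinct by Lemma
\ref{indep}(a).

Next we describe by linear conditions the space $\mathcal U_n$ with basis
\begin{equation}\label{basis}
N,\ yN,\ \dots,\ y^nN,\quad NG,\ yNG,\ \dots,\ y^{n-1}NG .
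\end{equation}
The module $K[y]N+K[y]NG$ has codimension $\deg\det Z=g+\ell$ in $\M$. Its
elements are $O(y^\ell)$ and vanish at each $\xi_j$. These $g+\ell$ conditions
are independent already on $K[y]$, so they characterize the module.

It remains to impose the degree bounds. Fix $d\ge\ell$ so large that
$\hat Z=\mathrm{diag}(y^{-d},y^{-d-1})Z$ has entries in $K[1/y]$. Its rows
generate a submodule of $K[[1/y]]^2$ of codimension $e=2d+1-g-\ell$. This
submodule is the kernel of $e$ linear forms $\mathcal L_1,\dots,\mathcal L_e$
in the coefficients of $1,y^{-1},\dots,y^{1-e}$. If
$(P,Q)=(\tilde P,\tilde Q)Z$, then $\deg\tilde P\le n$ and $\deg\tilde Q<n$
hold exactly when $y^{-n-d}(P,Q)$ lies in the submodule. Hence, inside the
span of the $2n+1+g+e$ elements $\pi_\ell,\dots,\pi_{2n+2d+1}$, the space
$\mathcal U_n$ is the common kernel of the $g+e$ forms
\begin{equation}\label{forms}
\pi\mapsto\pi(\xi_j),\qquad
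\pi=P+Qs\mapsto\mathcal L_i\big(y^{-n-d}(P,Q)\big).
\end{equation}

Choose a finite set $S$ of places of $K$, independent of $n$, outside which
the following hold: $x$, the $\xi_j$ and the coefficients of the
$\mathcal L_i$ are regular; the leading coefficients of $N$ and $\det Z$ are
nonzero; the $Y(\xi_j)$ are distinct and nonzero; and the $\mathcal L_i$ are
independent. The description of $\mathcal U_n$ remains valid after
specialization at any place outside $S$.

Write the vectors (\ref{basis}) and the forms (\ref{forms}) as the rows of two
matrices, with columns indexed by $\pi_\ell,\dots,\pi_{2n+2d+1}$. Their row
spaces are annihilators of each other. So their complementary maximal minors
agree up to signs and a common factor. This factor is a unit outside $S$,
because both matrices are regular and of full rank there.

Write $N=\kappa y^\ell(1+O(y))$, where $\kappa$ is a unit outside $S$. By
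(\ref{recip}), the minor of the first matrix on its first $2n+1$ columns is
$\pm\kappa^{2n+1}H_n$. We conclude that
\[
H_n=u_n\Delta_n,
\]
where $u_n$ is a unit outside $S$, and $\Delta_n$ is the determinant of the
forms (\ref{forms}) on $\pi_m,\dots,\pi_{m+g+e-1}$, with $m=2n+1+\ell$.

The units outside $S$ form a finitely generated group modulo constants, so
$u_n'/u_n$ is tame. The $e$ rows of $\Delta_n$ that come from the
$\mathcal L_i$ have tame entries. By (\ref{rec}), the entries in the row of
$\xi_j$ are tame combinations of $\pi_m(\xi_j)$ and $\pi_{m+1}(\xi_j)$. Thus
$H_n$ is a tame combination of the $2^g$ functions
\[
u_n\prod_{j=1}^g\pi_{m+\epsilon_j}(\xi_j),\qquad\epsilon\in\{0,1\}^g .
\]
By (\ref{rec}) and (\ref{der}), so are the derivatives of these functions.
Lemma \ref{tame} completes the proof.
\end{proof}

\section{The logarithmic derivative of $H_n$}\label{limit}

We return to general $\beta$. Let $\Omega$ be the open upper half of the disk
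$|x-\frac12|<\frac12$. Let $\mu$ be the arcsine measure
$dz/(\pi\sqrt{z(z_*-z)})$ on $[0,z_*]$, which we also regard as a measure on
$I$.

The weight that arises below is complex. We follow the Toeplitz matrix
approach of Magnus \cite{M} to such weights, and we use two standard theorems.
\begin{enumerate}
\item[(R)] (Rakhmanov \cite{R}.) If a weight is positive almost everywhere on
$[0,z_*]$, its Jacobi matrix differs by a compact operator from the Toeplitz
matrix with symbol $\frac{z_*}2(1+\cos\theta)$.
\item[(F)] (Finite sections \cite[Chapter 2]{BS}.) Let $A$ be an invertible
operator on $\ell^2$ which differs by a compact operator from a Toeplitz
matrix whose symbol is continuous, has no zeros, and has winding number zero.
Then the sections $A_n=[A_{ij}]_{0\le i,j\le n}$ are invertible for large $n$,
with uniformly bounded inverses.
\end{enumerate}

\begin{proposition}\label{szego}
Locally uniformly on $\Omega$,
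\[
\lim_{n\to\infty}\frac{H_n'(x)}{nH_n(x)}=\Phi(x):=\int_I\frac{d\mu(w)}{x-\phi(w)} .
\]
\end{proposition}

\begin{proof}
Combine the two halves of $\Gamma$ in (\ref{int}). The $a_k$ become the
moments on $[0,z_*]$ of
\[
\frac{G(s_2)-G(s_1)}{2\pi i\,z\,G(s_1)G(s_2)}=\omega(z)f_x(z),\qquad
f_x=\frac{P_0(w)-xP_1(w)}{(x+(1-x)t)(x+(1-x)\bar t)} .
\]
By (\ref{phi}), $\omega$ is real and independent of $x$. It has no zero in
$(0,z_*)$, since a zero would force $G_0(s_1)=G_0(s_2)=0$. We may assume
$\omega>0$. For $x\in\Omega$ the function $f_x$ is continuous and has no zero
on $[0,z_*]$. The integral (\ref{int}) converges absolutely, so $\omega$ is
integrable.

Let $J$ be the Jacobi matrix of $\omega$ and put $A=f_x(J)$. This operator is
invertible. Passing from monomials to orthonormal polynomials shows that $H_n$
is a nonzero constant times $\det A_n$. By (R) and polynomial approximation,
for every continuous $f$ the operator $f(J)$ is a compact perturbation of the
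Toeplitz matrix with symbol $f(\frac{z_*}2(1+\cos\theta))$. An even symbol
without zeros has winding number zero, so (F) applies to $A$. By a Neumann
series, the bound on $A_n^{-1}$ is locally uniform in $x$.

Put $\chi=(\partial_xf_x)/f_x$. The matrix $(A\chi(J))_n-A_n\chi(J)_n$ has
trace norm $o(n)$. Indeed, it has bounded rank and norm if $\chi$ is replaced
by a polynomial, and $\chi$ is a uniform limit of polynomials. The diagonal
entries of a compact operator tend to zero, so
\[
\frac{H_n'}{nH_n}=\frac1n\Tr\big(A_n^{-1}(A\chi(J))_n\big)
=\frac1n\Tr\chi(J)_n+o(1)\longrightarrow\int\chi\,d\mu .
\]
The left side is locally uniformly bounded, so the convergence is locally
uniform.

The numerator of $f_x$ contributes $\Phi(x)$ to the integral. The denominator
contributes nothing, by the mean value property: as a function of $z$, the
quotient $(1-t)/(x+(1-x)t)$ is holomorphic off $[0,z_*]$, is continuous up to
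each side of the cut, and vanishes at $z=\infty$.
\end{proof}

The next step is standard in the study of zeros of polynomial eigenfunctions;
compare \cite{BBS}.

\begin{lemma}\label{alg}
If (\ref{de}) holds for infinitely many $n$ with coefficients of bounded
degree, then $\Phi$ is algebraic over $\C(x)$ of degree at most $M$.
\end{lemma}

\begin{proof}
Proposition \ref{szego} and induction on $j$ give
$H_n^{(j)}/(n^jH_n)\to\Phi^j$. The vectors $(n^jp_{n,j})_{0\le j\le M}$ lie in
a fixed finite-dimensional space. Scale them to norm one, and pass to a
subsequence converging to $(p_j)\ne0$. Then $\sum_jp_j\Phi^j=0$.
\end{proof}

\section{The order of the differential equation}\label{order}

It remains to count the branches of $\Phi$. The use of monodromy to decide
whether such a Cauchy integral is algebraic is developed in general by
Pakovich, Roytvarf and Yomdin \cite{PRY}. Here Lemma \ref{indep} is what
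excludes cancellation among the branches.

Factoring $P_0-xP_1$ as a polynomial in $w$ gives
\begin{equation}\label{Phi}
\Phi(x)=\Phi_0(x)+\sum_{j=1}^gw_j'(x)\,m(w_j(x)),\qquad
m(w)=\int_I\frac{d\mu(v)}{w-v},
\end{equation}
with $\Phi_0$ rational. By the Sokhotski--Plemelj formula, $m$ jumps by
$\pm2\rho$ across $I$. So $m$ continues along every path that avoids the zeros
and poles of $z(z-z_*)$, and each branch has the form $m+2k\rho$ with
$k\in\mathbb Z$.

\subsection{The cases $\beta=2,3$}

For $\beta=2$ we have $z(z-z_*)=w^2-4$. For $\beta=3$,
\[
z=\frac{(w+1)^3}{w+2},\qquad z-z_*=\frac{(w-2)(2w+5)^2}{4(w+2)} .
\]
In both cases the only branch points of $\rho$ are the ends of $I$. With the
right sign of $\rho$, the function $m-\rho$ has no jump across $I$. It has at
most power growth at its singularities, so it is rational.

Thus $\Phi$ is a rational function plus $\rho_1+\dots+\rho_g$. By Lemma
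\ref{indep}, all $2^g$ choices of signs occur as branches, and they are
distinct. So $\Phi$ has degree $2^g$. Lemma \ref{alg} gives $M\ge2^g$, which
matches the upper bounds of Sections \ref{two} and \ref{three}.

\subsection{The cases $\beta\ge4$}

We show that $\Phi$ has infinitely many branches. Suppose first that
$(\beta,\alpha)$ is not exceptional.

The equation $Y(s)=1/z_*$ has the double root $b/\beta$ and $\beta-2\ge2$
simple roots. A pair of simple roots defines a point $w_*\notin I$. Simple
roots depend holomorphically on $z$, so $z-z_*$ has a simple zero at $w_*$. By
(\ref{ids}) it also has a simple zero at $w=2$.

A loop around $w_*$ in the complement of $I$ sends $(m,\rho)$ to $(m,-\rho)$.
A loop around $2$ sends it to $(m\pm2\rho,-\rho)$. Their product is a loop
$\delta$ that fixes $\rho$ and adds $\pm2\rho$ to $m$.

Base $\delta$ at $w_1(x)$ for a generic $x\in\Omega$. Perturb it so that
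$\phi(\delta)$ avoids the finitely many points where the continuation of a
term of (\ref{Phi}) can fail. Some power $\phi(\delta)^L$ with $L\ge1$ fixes
every $w_j$ and every $\rho_j$. It adds $2\sum_jk_j\rho_j$ to $\Phi$, where
the $k_j$ are integers and $k_1=\pm L$. By Lemma \ref{indep}(a) this sum is
not zero. Repeating the loop produces infinitely many branches.

Now let $(\beta,\alpha)$ be exceptional. At $\lambda=e^{2\pi i/\beta}$,
(\ref{ids}) gives $E^*=-\lambda E$, and neither
$\lambda^{\alpha+1}=\lambda^{-3}$ nor $\lambda^{\alpha+2}=\lambda^{-2}$ equals
$1$. By (\ref{phi}), $w_0$ is then a simple zero of $\phi$. As $x\to0$ in
$\Omega$, exactly one branch, say $w_1$, tends to $w_0$.

Since $z$ vanishes at $w_0$ to the even order $\beta$, the function $\rho$ is
single-valued near $w_0$. Every turn around $x=0$ therefore adds the same
nonzero function $\pm2\rho_1$ to the term $j=1$ of (\ref{Phi}). Near any point
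other than $w_0$, the function $m$ has at most two local determinations. So
the other terms return to themselves after finitely many turns, and again
$\Phi$ has infinitely many branches.

Thus $\Phi$ is transcendental whenever $\beta\ge4$. By Lemma \ref{alg}, this
completes the proof of Theorem \ref{main}.\qed

\subsection{Single sums}

\begin{proof}[Proof of Corollary \ref{single}]
Single sums for $(2,1)$ and $(3,1)$ are given in \cite{ERR1}, and (\ref{err})
is one for $(2,2)$. Modulo $1$ and $y$, the series $G$ is $(3-5x)s+3xs^2$ for
$(3,0)$ and $(2x-2)s+(3-2x)s^2$ for $(3,1)$. By (\ref{recip}),
\[
H_n^{(3,0)}(x)=(3-2x)^nH_n^{(3,1)}\Big(\frac{9-9x}{6-4x}\Big),
\]
so this is a single sum too.

Conversely, let $H_n$ be a single sum. After multiplication by $(k+1)(k-n)$,
the recurrence for $c_{n,k}$ holds for all integers $k$. Put $X=L_1/L_2$,
$\vartheta=X\,d/dX$ and $F_n=H_n/L_2^n$. Then
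$p_n(\vartheta)F_n=Xq_n(\vartheta)F_n$, and
\[
\frac{\vartheta F_n}{nF_n}\longrightarrow
\Psi=\frac{L_1L_2\Phi-L_1L_2'}{L_1'L_2-L_1L_2'} .
\]
The denominator is a nonzero constant. As in Lemma \ref{alg} we obtain
$p(\Psi)=Xq(\Psi)$ for polynomials $p,q$ that are not both zero. Since $\Phi$
is not rational, $\Psi$ is not constant. It follows that $\Phi$ is algebraic,
so $\beta\le3$, and that $\C(x,\Phi)=\C(\Psi)$. Hence $\Psi$ is injective on
the compact Riemann surface of $\Phi$.

Suppose $g\ge2$, and choose $\rho_j$ holomorphic at $\beta$ by Lemma
\ref{indep}(b). Two branches of $\Phi$ that differ only in the sign of
$\rho_j$ define different points over $x=\beta$. If $L_1L_2$ vanishes at
$\beta$, then $\Psi$ takes the same value at both points. Otherwise it has a
pole at both, because of $\rho_1$. This contradicts injectivity. So $g=1$, and
(\ref{g}) leaves only the listed pairs.
\end{proof}

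\section{Discussion and a companion family}\label{disc}

The final section of \cite{ERR2} also considers
\[
\tilde H_n(x)=\det\Big[\sum_{m=0}^{i+j}
\binom{2i+2j+r-2m}{i+j-m}x^m\Big]_{0\le i,j\le n},
\]
and predicts from experiments that it satisfies a second order equation for
each $r$. Laguerre's classical argument for Pad\'e denominators confirms this.

\begin{theorem}
For every $r\ge0$, the polynomials $\tilde H_n$ satisfy an equation of the
form (\ref{de}) with $M=2$ and coefficients of bounded degree.
\end{theorem}

\begin{proof}
The entries have generating function $1/((1-xy)G_0)$, where
$G_0=s^r(2s-1)=\sum_k\gamma_ky^k$. By (\ref{recip}),
$\tilde H_n=\pm\det[\gamma_{i+j+2}-x\gamma_{i+j+1}]_{0\le i,j<n}$. Up to sign,
this is the determinant with rows $(\gamma_{i+1},\dots,\gamma_{i+n+1})$ for
$0\le i<n$ and last row $(1,x,\dots,x^n)$. On putting $y=1/x$, it follows that
there is a polynomial $Q_n$ of degree at most $n$ with
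\[
R_n:=\tilde H_n(x)G_0-Q_n(x)=O(x^{-n-1})\qquad(x\to\infty).
\]
Substitute $x=(1+u)^2/u$, so that $G_0=\gamma(u):=(1-u)/(1+u)^{r+1}$. Then
$(1+u)^{r+1}R_n$ is a Laurent polynomial in $u$ with exponents between $n+1$
and $n+r+1$. Thus $u^{-n}R_n$ is tame, and
\[
\tilde H_n=\frac{R_n(u)-R_n(1/u)}{\gamma(u)-\gamma(1/u)}
\]
is a tame combination of $u^n$ and $u^{-n}$. Now apply Lemma \ref{tame}.
\end{proof}

Several questions remain. For $\beta=3$ our equations may depend on $n$ in an
arbitrary way, and we have not determined the least order when polynomial
dependence on $n$ is required. We have not treated negative $\alpha$. Finally,
the zeros of $H_n^{(2,2)}$ are real and interlace \cite{ERR2}. It would be
interesting to know how many zeros of $H_n^{(2,r)}$ are real for $r\ge3$.

\section{Appendix: proof of Lemma \ref{indep}}

Continuation permutes the $\rho_j$ transitively, up to signs. For part (a) it
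therefore suffices to find one index $j$ whose coefficient vanishes in every
rational relation among them.

\subsection{The case $\alpha=0$}

Here $\beta\ge3$ and $1/\phi=1+b/\beta-s_1-s_2$. At $\lambda=0$ we have
$s_1+s_2=1+\lambda+O(\lambda^2)$. So exactly one branch, say $w_1$, tends to
$\infty$ as $x\to\beta/b$. At the finite poles of $z$ we have $s_1=s_2=0$, and
hence $\phi\ne\beta/b$. Now
\[
\rho_j=\frac d{dx}\log\Big(2z-z_*+2\sqrt{z(z-z_*)}\Big)\Big|_{w=w_j(x)} .
\]
Thus $(x-\beta/b)\rho_j$ tends to $\pm b$ for $j=1$ and to $0$ otherwise. This
proves (a). For $\beta=3$ we have $g=1$ and $\phi(2)=3$, which gives (b).

\subsection{The fibre over $x=\beta$}

Let $\alpha\ge1$. From (\ref{ids}) and (\ref{phi}),
\begin{equation}\label{fibre}
\phi-\beta=\frac{(\lambda-1)\Pi}{\lambda^bE+\lambda^\alpha E^*},\qquad
\Pi=\lambda^\alpha E^{*2}-E^2 .
\end{equation}
In particular $\phi(2)=\beta$ and $\phi(\infty)=\infty$. The integer
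polynomial $\Pi$ is monic with constant term $-1$. Its roots are therefore
algebraic units, and $EE^*\ne0$ at each of them.

Put $X_i=1/(\beta s_i-b)$ and
\[
R_0=-E^*/E,\qquad R_1=R_0/\lambda,\qquad R_2=\lambda^bR_0 .
\]
By (\ref{ids}),
\begin{equation}\label{XR}
X_1=R_0X_2,\qquad bX_1+1=R_1(bX_2+1),\qquad X_1-1=R_2(X_2-1).
\end{equation}
At a root of $\Pi$ we have
\begin{equation}\label{Rsq}
R_0^2=\lambda^{-\alpha},\qquad R_1^2=\lambda^{-\alpha-2},\qquad
R_2^2=\lambda^{2b-\alpha}.
\end{equation}
Differentiating $(1-\lambda)^2E=1-\beta\lambda^b+b\lambda^\beta$ and
$(1-\lambda)^2E^*=b-\beta\lambda+\lambda^\beta$ gives
\begin{equation}\label{logd}
\lambda\frac d{d\lambda}\log\frac E{E^*}=b-1-b(X_1+X_2).
\end{equation}

For $b=1$ the roots of $\Pi=\lambda^\alpha-1$ are simple. In the next two
lemmas we assume $b\ge2$. Define
\[
\Theta(\lambda)=\frac{2\log|E/E^*|}{\log|\lambda|}.
\]
Since $|E|=|E^*|$ on the unit circle, $\Theta$ is real analytic on the sphere
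with $2b$ points removed, namely $0$, $\infty$ and the zeros of $EE^*$. It is
invariant under $\lambda\mapsto1/\bar\lambda$, and on the circle it equals
twice (\ref{logd}). In particular $\Theta(1)=2(b-1)/3$, and for $\lambda\ne1$,
\begin{equation}\label{values}
\Theta=2b-2\ \text{ if }\lambda^\beta=1,\qquad
\Theta=2b+2\ \text{ if }\lambda^b=1 .
\end{equation}

\begin{lemma}\label{morse}
A multiple root of $\Pi$ lies on the unit circle, has multiplicity at most
three, and satisfies $\Theta=\alpha$.
\end{lemma}

\begin{proof}
We count the critical points of $\Theta$. Near a point $\lambda_0$ write
$\lambda=\lambda_0e^\zeta$. The function
$(\Theta-\Theta(\lambda_0))\log|\lambda|$ is harmonic and not identically
zero. Its leading term $\re(c\zeta^k)$ is a product of $k$ distinct real
linear forms.

Off the circle, $\lambda_0$ is critical exactly when $k\ge2$. It is then an
isolated zero of the gradient, of index $1-k$. On the circle one of the $k$
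forms is $\log|\lambda|=\re\zeta$, and the other $k-1$ make up the leading
term of $\Theta-\Theta(\lambda_0)$. There $\lambda_0$ is critical exactly when
$k\ge3$, and it is then isolated, of index $2-k$. So every critical point has
negative index.

At each of the $2b$ removed points the gradient is asymptotically radial and
has index $1$. (At $0$ and $\infty$ this uses $|E/E^*|\to b^{\mp1}\ne1$.) By
the Poincar\'e--Hopf theorem, the indices of the critical points add up to
$2-2b$.

The nontrivial $b$-th and $\beta$-th roots of unity interlace. By
(\ref{values}), the restriction of $\Theta$ to the circle has at least $b-1$
local maxima and $b-1$ local minima. By symmetry these are critical points of
$\Theta$. Hence there are no other critical points, and each of these has
index $-1$.

At a root of $\Pi$ of multiplicity $k\ge2$, the function
$(\alpha-\Theta)\log|\lambda|=\log|\lambda^\alpha E^{*2}/E^2|$ vanishes to
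order exactly $k$. So $\Theta=\alpha$ there, and $k$ is the integer considered
above. The root must therefore lie on the circle, with $k\le3$.
\end{proof}

\begin{lemma}\label{simple}
Every root of $\Pi$ other than $\pm1$ is simple.
\end{lemma}

\begin{proof}
Let $\lambda\ne\pm1$ be a multiple root. Its conjugates are multiple roots
too. By Lemma \ref{morse} and Kronecker's theorem, $\lambda$ is a root of
unity, and by (\ref{Rsq}) so are the $R_i$. Put
\[
A_0=\alpha-2b+2,\qquad A_1=\alpha-2b-2,\qquad A_2=\alpha+2b+2 .
\]
The equation $\Theta=\alpha$ says that $-2b(X_1+X_2)=A_0$. With
$\delta=2b(X_2-X_1)$, the relations (\ref{XR}) become
\[
A_i+\delta=R_i(A_i-\delta)\qquad(i=0,1,2).
\]

Suppose $\delta=0$. Then $R_2=1$. If $A_0A_1\ne0$, then $R_0=R_1=1$ and
$\lambda=1$. Otherwise $2b-\alpha=\pm2$, and (\ref{Rsq}) gives $\lambda^2=1$.
Both are excluded. So $\delta\ne0$, and therefore
\[
R_i\ne1,\qquad \frac{A_i}\delta=\frac{R_i+1}{R_i-1}.
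\]

Let $v_p$ be a $p$-adic valuation with $v_p(p)=1$, and let $R\ne\pm1$ be a
root of unity. Recall that $v_p(R-1)$ is $1/(p^{a-1}(p-1))$ if $R$ has order
$p^a$, and is zero otherwise. It follows that $(R+1)/(R-1)$ has $v_2=0$, and
has $|v_p|\le1/(p-1)$ for odd $p$. Thus the ratio of any two nonzero $A_i$ is
$\pm1$, $\pm3$ or $\pm\frac13$. There are three cases.

If no $A_i$ vanishes, two of these three distinct integers have sum zero.
Since $A_0+A_2$ and $A_1+A_2$ are positive, we get $A_0+A_1=0$. Then
$\alpha=2b$ and $R_2^2=1$, which is impossible as $R_2\ne1$ and $A_2\ne0$.

If $A_0=0$, then $A_2/A_1=-b$. So $(\beta,\alpha)=(4,4)$, which is
exceptional.

If $A_1=0$, then $A_2/A_0=b+1$, so $b=2$ and $\alpha=6$. Now $R_1=-1$ gives
$\lambda^8=1$. The orders of $R_0$ and $R_2$ are then powers of $2$, so
$v_3(A_2/A_0)=0$. This contradicts $A_2/A_0=3$.
\end{proof}

\begin{lemma}\label{nobranch}
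Let $b\ge1$. If $\phi(w)=\beta$ and $w\ne2$, then $z(w)\ne0,z_*$.
\end{lemma}

\begin{proof}
The corresponding $\lambda\ne1$ is a root of $\Pi$.

Suppose $z=0$. Then $\lambda^\beta=1$ and $E^*=-\lambda E$, so $\Pi=0$ gives
$\lambda^{\alpha+2}=1$. The denominator in (\ref{fibre}) then vanishes, and
$\lambda$ must be a multiple root of $\Pi$. Hence $b\ge2$. Lemmas \ref{morse}
and \ref{simple} and (\ref{values}) give $\lambda=-1$ and $\alpha=2b-2$. So
$\beta$ is even and the pair is exceptional, contrary to assumption.

Suppose $z=z_*$. The numbers $\tau_i=\beta s_i/b$ satisfy
$1-\beta\tau^b+b\tau^\beta=0$, and they differ from $1$ because $EE^*\ne0$ at
$\lambda$. So they are zeros of $E$, and in particular $b\ge2$ and
$|\tau_i|<1$. As $E$ has positive coefficients and degree $b-1$, we have
$|\arg\tau_i|\ge\pi/(b-1)$. Therefore
\[
|1-\tau_i|\ge\sin\min\Big(\frac\pi2,\frac\pi{b-1}\Big)\ge\frac2b .
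\]
Thus $X_i=1/(b(\tau_i-1))$ has $|X_i|\le\frac12$ and $\re X_i<0$. By
(\ref{XR}),
\[
0<|R_2-1|=\frac{|X_1-X_2|}{|X_2-1|}<1 .
\]
The same holds at every conjugate of $\lambda$. But $R_2-1$ is an algebraic
integer by (\ref{Rsq}), so the absolute value of its norm cannot lie strictly
between $0$ and $1$.
\end{proof}

\subsection{Conclusion of the proof}

By (\ref{fibre}) and Lemma \ref{morse}, $\phi-\beta$ vanishes to order at most
$4$ at $\lambda=1$ and at most $3$ at $\lambda=-1$. These orders are halved in
the variable $w$. Together with Lemma \ref{simple}, this shows that $w=2$ is a
root of $\phi=\beta$ of multiplicity $e\in\{1,2\}$, and that all other roots
are simple.

By Lemma \ref{nobranch}, $z(z-z_*)$ has even order at each of the other roots.
So the corresponding $\rho_j$ are meromorphic at $x=\beta$. Since $z-z_*$ has
a simple zero at $w=2$, the $e$ branches through that point satisfy
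\[
\rho_j\sim c_j(x-\beta)^{\frac1{2e}-1},\qquad c_j\ne0,
\]
with $c_2=\pm ic_1$ if $e=2$. The exponent is not an integer, and the $c_j$
are linearly independent over $\Q$. These branches therefore have coefficient
zero in every rational relation. This proves (a).

Let $\beta\le3$. Then $e=1$, because $\Pi$ has simple roots when $b=1$, and
$\Theta(1)=2/3\ne\alpha$ when $b=2$. For $j\ge2$, the function $\rho_j$ is
holomorphic at $\beta$ unless $w_j(\beta)$ is a pole of $z$. This requires
$\beta=3$ and $w_j(\beta)=-2$, so it happens for at most one $j$. In that case
$\Pi(-1)=0$, so $\alpha$ is even and the denominator in (\ref{fibre}) vanishes
at $-1$. Hence $-1$ is a multiple root of $\Pi$, and $\alpha=\Theta(-1)=6$.
Then $g=4$, and two of the $\rho_j$ are still holomorphic at $\beta$. This
proves (b).\qed

\end{document}
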